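\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\vx}{\mathrm{vx}}
\newcommand{\ct}{\mathrm{ct}}
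\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

\title[Poisson summation for triples of quadratic spaces]{The full Poisson summation formula for triples of quadratic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider three nondegenerate quadratic spaces of even dimension over a number field, and the affine variety $Y$ on which the three forms take a common value. Getz and Hsu constructed an adelic Schwartz space and a Fourier transform for $Y$, and proved Poisson summation under support and cuspidality hypotheses. We prove the summation formula for every Schwartz function. The boundary terms are explicit regularized integrals, and we show that they depend only on the function on $Y$. They vanish if, at a single place, the function is compactly supported in the smooth locus. We also give a local construction of the Fourier transform, which shows that it is unitary at every place and in all even dimensions.
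\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Fix a number field $F$ with adele ring $\A$, and three nondegenerate quadratic spaces $(V_i,\Q_i)$ over $F$ of positive even dimensions $d_i$. Put $V:=V_1\oplus V_2\oplus V_3$, $D:=d_1+d_2+d_3$ and
$$
Y:=\{(y_1,y_2,y_3)\in V:\Q_1(y_1)=\Q_2(y_2)=\Q_3(y_3)\}.
$$
A point of $Y$ lies in the smooth locus $Y^{\sm}$ when at most one $y_i$ is zero. Since $Y$ is spherical, the conjectures of Braverman and Kazhdan \cite{BK1,BK2}, in the generality proposed by Sakellaridis \cite{Sa}, predict that it carries a Poisson summation formula.

Getz and Liu \cite{GL1} found the first such formula. They integrated three theta functions against the summation formula for the Braverman-Kazhdan space $X$ attached to the Siegel parabolic of $\Sp_6$. Getz and Hsu \cite{GH} then defined $\cS(Y(\A))$ as the image of an integral operator
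$$
I:\cS(X(\A)\times V(\A))\longrightarrow C^\infty(Y^{\sm}(\A)),
$$
recalled in \eqref{I}. They showed by a global argument that the Fourier transform $\F_X$ descends to an operator $\F_Y$ with $\F_Y\circ I=I\circ\F_X$. Getz, Hsu and Leslie \cite[Theorem 1.2]{GHL} proved that $\F_Y$ is unitary at the finite places when every $d_i>2$. Our first result removes both restrictions.

\begin{thm}\label{thm:unitary}
For every place $v$ of $F$, the transform $\F_Y$ extends to a unitary involution of $L^2(Y(F_v))$.
\end{thm}

\noindent The proof is local, and does not assume the existence of $\F_Y$.

The summation formula \cite[Theorem 1.3]{GH} has two hypotheses: support conditions on $X$ at two finite places, and a condition that makes the theta functions cuspidal. Removing them is left as a problem in \cite[\S1.1]{GH}. Moreover, the boundary terms there are attached to a function on $X\times V$, not to its image under $I$. For a single quadric in an even number of variables, a formula without hypotheses is due to Getz \cite{Ge}, and Hsu \cite{Hs} recently proved in the split case that it descends to the quadric. Our main result accomplishes both steps for $Y$.

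Call $\phi\in\cS(Y(\A))$ \textbf{interior at $v$} if $\phi=\phi_v\phi^v$, where $\phi^v\in\cS(Y(\A^v))$ and $\phi_v$ is the restriction of a function in $\cS(V(F_v))$ vanishing on $Y(F_v)-Y^{\sm}(F_v)$. The place $v$ may be infinite, and any $\phi_v\in C_c^\infty(Y^{\sm}(F_v))$ is allowed.

\begin{thm}\label{thm:PS}
There is a linear form $\B$ on $\cS(Y(\A))$, described in \S\ref{ssec:bt}, such that
$$
\sum_{y\in Y^{\sm}(F)}\phi(y)+\B(\phi)=\sum_{y\in Y^{\sm}(F)}\F_Y(\phi)(y)+\B(\F_Y(\phi))
$$
for every $\phi\in\cS(Y(\A))$. The sums converge absolutely, and $\B(\phi)=0$ if $\phi$ is interior at some place.
\end{thm}

In particular the two sums agree if $\phi$ is interior at $v_1$ and $\F_Y(\phi)$ is interior at $v_2$. In \cite[Theorem 1.2]{GH} this conclusion requires $v_1,v_2$ to be finite, and all translates of the two local functions under the Weil representation to vanish wherever some $y_i=0$.

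Theorem \ref{thm:PS} also gives a complete asymptotic expansion for weighted counts of points on $Y$. Regard $T\in\RR_{>0}$ as the idele whose components are $T^{1/[F:\QQ]}$ at the infinite places and $1$ elsewhere.

\begin{cor}\label{cor:count}
Let $\phi$ be interior at some place. There are polynomials $p_e$ such that, for all $A>0$ and $T\geq1$,
$$
\sum_{y\in Y^{\sm}(F)}\phi(T^{-1}y)=T^{D/2-2}\sum_eT^ep_e(\log T)+O_A(T^{-A}).
$$
Here $e$ runs over the distinct entries of the list $(\frac D2-2,\frac{d_1}2,\frac{d_2}2,\frac{d_3}2,2,1)$, and $\deg p_e$ is less than the number of times that $e$ occurs in it.
\end{cor}

\subsection{The boundary terms}\label{ssec:bt}
The group $G:=\SL_2^3$ has five orbits on $X^\circ:=X-\{0\}$. They are represented by a point $x_b$ of the open orbit and by points $x_0,x_1,x_2,x_3$ (see \S\ref{sec:orbits}). For $f\in\cS(X(\A)\times V(\A))$ and $g\in G(\A)$ put
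$$
(gf)(x,\cdot):=\rho(g)\big(f(xg,\cdot)\big),
$$
where $\rho$ is the Weil representation. Let $N_2<\SL_2$ be the upper triangular unipotent subgroup, and let $\cC_i$ be the variety of nonzero isotropic vectors in $V_i$. There are three kinds of boundary terms.

The first already occurs in \cite{GH}. It is
\begin{equation}\label{B0}
\B_0(f):=\sum_{\xi}\int_{N_2^3(\A)\backslash G(\A)}(gf)(x_0,\xi)\,dg,
\end{equation}
where $\xi$ runs over $\prod_i\cC_i(F)$ modulo scaling by $\{a\in(F^\times)^3:a_1a_2a_3=1\}$.

The second is a sum over the singular points $(\xi,0,0)$ with $\xi\in\cC_1(F)$. Near such a point $Y$ is smooth over the quadric $\Q_2=\Q_3$ in $U:=V_2\oplus V_3$. In \eqref{Xi} we attach to $f$ and $\xi$ an ordinary Schwartz function $\Xi_\xi(f)\in\cS(\A^2\times U(\A))$. The group $\SL_2(\A)$ acts on this space. For any $\Xi$ in it, let $\beta(\Xi)$ be the value at $z=0$ of the analytic continuation of
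\begin{equation}\label{beta}
\begin{split}
\beta(\Xi,z):={}&\int_{\SL_2(F)\backslash\SL_2(\A)}\sum_{w\in U(F)}(h\Xi)(0,w)\,\hgt(h)^{-2z}dh\\
&+\int_{N_2(\A)\backslash\SL_2(\A)}(h\Xi)((0,1),0)\,H(h)^{-2z}dh .
\end{split}
\end{equation}
The heights $H$ and $\hgt$ are defined in \S\ref{sec:Schwartz}. We set
\begin{equation}\label{B1}
\B_1(f):=\sum_{\xi\in\cC_1(F)}\beta(\Xi_\xi(f)),
\end{equation}
and define $\B_2$ and $\B_3$ by permuting the indices cyclically.

The third is the \textbf{vertex term} $\B_{\vx}(f)$, the value at $z=0$ of the sum of integrals \eqref{Bvx}. The first of those integrals regularizes the value of $I(f)$ at the vertex of the cone $Y$.

\begin{thm}\label{thm:main}
Let $f\in\cS(X(\A)\times V(\A))$.
\begin{enumerate}
\item The sums \eqref{B0} and \eqref{B1} converge absolutely. The expressions \eqref{beta} and \eqref{Bvx} converge for $\mathrm{Re}(z)$ large, extend meromorphically to $\CC$, and are regular at $z=0$.
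\item With $\B:=\B_0+\B_1+\B_2+\B_3+\B_{\vx}$, one has
$$
\sum_{y\in Y^{\sm}(F)}I(f)(y)+\B(f)=\sum_{y\in Y^{\sm}(F)}I(\F_Xf)(y)+\B(\F_Xf).
$$
\item Each of the five summands of $\B(f)$ depends only on $I(f)$.
\end{enumerate}
\end{thm}

As in \cite{GL1,GH}, we unfold Garrett's integral \cite{Ga,PSR} with theta functions in place of cusp forms. We damp the theta functions by a power of the height, in the spirit of Zagier's regularization \cite{Za}. The most divergent terms are never estimated directly outside their range of convergence. They satisfy a linear recurrence under dilation whose roots are greater than $1$, whereas the corresponding roots on the dual side are less than $1$. This lets us solve for these terms, and continue them, by means of the summation identity itself. Part (3) combines such recurrences with the local $L^2$-theory.

One summand of the vertex term involves residues of Siegel Eisenstein series. We do not rewrite the vertex term as a sum over rational points of smaller varieties. We also do not address the question, raised in \cite[\S12]{GH}, of whether $\cS(Y(F_v))$ is the full space of $G(F_v)$-coinvariants.

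\subsection{Outline}
Conventions are fixed in \S\ref{sec:Schwartz}. The facts we need about $X$ and its orbits are in \S\ref{sec:BK} and \S\ref{sec:orbits}. In \S\ref{sec:local} we construct $\Xi_\xi$ and $\beta$. Parts (1) and (2) of Theorem \ref{thm:main} are proved in \S\ref{sec:sum}, using estimates postponed to \S\ref{sec:AC}. Theorem \ref{thm:unitary} is proved in \S\ref{sec:L2}. In \S\ref{sec:descent} we prove part (3) and deduce Theorem \ref{thm:PS} and Corollary \ref{cor:count}.

\section{Schwartz spaces and heights}\label{sec:Schwartz}

We follow the conventions of \cite[\S2]{GH}. Thus Schwartz spaces of products are algebraic tensor products at the finite places, and completed projective tensor products of Fr\'echet spaces at infinity. We usually argue with pure tensors
$$
f=\Phi\otimes\varphi_1\otimes\varphi_2\otimes\varphi_3,\qquad\Phi\in\cS(X(\A)),\quad\varphi_i\in\cS(V_i(\A)).
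$$
Once the finite components are fixed, every implied constant below is bounded by a product of continuous seminorms of the Archimedean components. Any element of a completed projective tensor product of Fr\'echet spaces is an absolutely convergent series of pure tensors. Hence our definitions and identities extend to all $f$.

For $x\in F_v^n$ let $|x|_v$ be the maximum norm if $v$ is finite, and the Euclidean norm raised to the power $[F_v:\RR]$ if $v$ is infinite. Matrices are treated as vectors. For adelic $x$ put
$$
|x|:=\prod_v|x|_v,\qquad\|x\|:=\prod_v\max(1,|x|_v).
$$
We use the same symbols for the local factors when only one place is in play. If $a$ is an idele, then $\|ax\|\leq\|a\|\|x\|$ and $\|a\|=|a|\|a^{-1}\|$. It is standard that, for $N$ large,
\begin{equation}\label{heights}
\sum_{x\in F^n}\|x\|^{-N}+\int_\A\|t\|^{-N}dt+\int_{\A^\times}(\|a\|\|a^{-1}\|)^{-N}d^\times a+\int_{\SL_2(\A)}\|h\|^{-N}dh<\infty .
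\end{equation}

Fix a nontrivial character $\psi$ of $F\backslash\A$ and use the self-dual measures on the $F_v$. The measure $d^\times a$ gives $\OO_v^\times$ volume $1$ for almost all $v$. Let $n(t):=\begin{psmatrix}1&t\\&1\end{psmatrix}$ and $m(a):=\begin{psmatrix}a&\\&a^{-1}\end{psmatrix}$. Let $B_2<\SL_2$ be the upper triangular subgroup, and $K$ the standard maximal compact subgroup, of volume $1$. For $h=n(t)m(a)k$ we set $dh=|a|^{-2}dt\,d^\times a\,dk$ and
$$
H(h):=|(0,1)h|^{-1}=|a|,\qquad\hgt(h):=\max_{\gamma\in\SL_2(F)}H(\gamma h).
$$
Reduction theory gives $\hgt\gg1$. Hadamard's inequality gives $H(h)H(\gamma h)\leq1$ for $\gamma\notin B_2(F)$. Thus $\hgt=H$ where $H\geq1$, and $\hgt\leq H^{-1}$ elsewhere. For $g=(g_1,g_2,g_3)\in G$ we write $H(g):=\prod_iH(g_i)$. Adelic quotients are denoted by square brackets, and $\vartheta^{\ct}$ is the constant term along $N_2$ of a function $\vartheta$. Indices $i$ are read modulo $3$.

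The Weil representation $\rho=\rho_1\otimes\rho_2\otimes\rho_3$ satisfies
$$
\rho_i(n(t)m(a))\varphi_i(y)=\psi(t\Q_i(y))\chi_i(a)|a|^{d_i/2}\varphi_i(ay),
$$
where $\chi_i$ is an idele class character with $\chi_i^2=1$. Put $\chi:=\chi_1\chi_2\chi_3$. For $z\in\CC$ define functions on $B_2(F)\backslash\SL_2(\A)$ by
\begin{align*}
\Theta_{i,z}(h)&:=\hgt(h)^{-z}\sum_{\xi\in V_i(F)}\rho_i(h)\varphi_i(\xi),&
c_{i,z}(h)&:=H(h)^{-z}\rho_i(h)\varphi_i(0),\\
\Psi_{i,z}&:=\Theta_{i,z}-c_{i,z},&
\Psi_i^+(h)&:=\sum_{\xi\neq0}|\rho_i(h)\varphi_i(\xi)|.
\end{align*}

\begin{lem}\label{lem:Psi}
Let $z$ range over a compact set. For every sufficiently large $M$ one has $|\Psi_{i,z}|+\Psi_i^+\ll_MH^{-M}$ on $\SL_2(\A)$.
\end{lem}

\begin{proof}
By the Iwasawa decomposition, the bound on $\Psi_i^+$ is the usual estimate $\sum_{\xi\neq0}|\varphi(a\xi)|\ll|a|^{-M'}$ for Schwartz functions $\varphi$, valid when $M'\geq d_i$. Where $H\geq1$ we have $|\Psi_{i,z}|\leq H^{-\mathrm{Re}(z)}\Psi_i^+$. Where $H\leq1$, both $\Theta_{i,z}$ and $c_{i,z}$ are bounded by a fixed power of $H^{-1}$.
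\end{proof}

\section{The Braverman-Kazhdan space}\label{sec:BK}

Let $W$ be the space of row vectors with basis $e_1,e_2,e_3,e_1',e_2',e_3'$ and the standard symplectic form, for which $\langle e_i,e_i'\rangle=1$. By the Pl\"ucker embedding, $X^\circ\subset\wedge^3W$ is the orbit of $x_0:=e_1'\wedge e_2'\wedge e_3'$ under the right action of $\Sp_6$. Locally and adelically we put
$$
\tau_t\Phi(x):=|t|^2\Phi(tx).
$$
The operators $\tau_t$ and $\F_X$ act on functions on $X\times V$ through the first variable. We use the following facts from \cite[\S3]{GH}, in particular Lemmas 3.3--3.5 and Propositions 3.7, 3.9 and 3.13.
\begin{enumerate}
\item[(X1)] The space $\cS(X(F_v))$ is a smooth representation of $F_v^\times\times\Sp_6(F_v)$ containing $C_c^\infty(X^\circ(F_v))$. The operator $\F_X$ is an involution of it. It is unitary for the invariant measure, commutes with $\Sp_6(F_v)$, and satisfies $\F_X\tau_t=\tau_t^{-1}\F_X$. At infinite places all these maps are continuous.
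\item[(X2)] Each $\Phi\in\cS(X(F_v))$ satisfies $|\Phi(x)|\ll_N|x|^{-7/4}\|x\|^{-N}$ for all $N$, and has bounded support if $v$ is finite.
\item[(X3)] The basic function at a finite place with residue field of order $q$ is $b_X=\sum_{j\geq0}q^{2j}\one_{|x|\leq q^{-2j}}$. It is fixed by $\F_X$ at almost all places.
\end{enumerate}
Call an idele $t$ \textbf{expanding} if $|t|_v\geq1$ for all $v$. Let $\Phi\in\cS(X(\A))$, and let $\mathcal D$ lie in the enveloping algebra of $\Sp_6(F_\infty)$. Since $b_X(x)\leq|x|^{-2}\one_{|x|\leq1}$, we have $|\mathcal D\Phi(x)|\ll_N|x|^{-2}\|x\|^{-N}$. For expanding $t$ one has $\|tx\|\geq\max(\|x\|,|t||x|)$. Hence, for all $A,N\geq0$ and uniformly in such $t$,
\begin{equation}\label{Phibound}
|\mathcal D\tau_t\Phi(x)|\ll_{A,N}|t|^{-A}|x|^{-2-A}\|x\|^{-N}.
\end{equation}
By \eqref{heights}, the series $\theta_\Phi(g):=\sum_{x\in X^\circ(F)}\Phi(xg)$ converges absolutely on $[\Sp_6]$. Moreover $\theta_{|\Phi|}$ has moderate growth, with an exponent independent of $\Phi$.

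For an idele class character $\eta$ put $\Phi_{\eta_s}(g):=\int_{\A^\times}\tau_a\Phi(x_0g)\eta(a)|a|^sd^\times a$. Let $E(g,\Phi_{\eta_s})$ be the Siegel Eisenstein series attached to this section. Suppose that $\Phi$ is finite under a maximal compact subgroup of $\Sp_6(F_\infty)$. Then \cite[Theorem 1.1]{GL2}, applied to the translates of $\Phi$, states that
\begin{equation}\label{PSX}
\theta_\Phi+R_\Phi=\theta_{\F_X\Phi}+R_{\F_X\Phi},
\end{equation}
where, for a constant $c_F$ depending only on $F$ and the measures,
$$
R_\Phi(g):=c_F\,\mathrm{Res}_{s=2}E(g,(\F_X\Phi)_{1_s})+c_F\sum_{\eta^2=1}\mathrm{Res}_{s=1}E(g,(\F_X\Phi)_{\eta_s}).
$$
The poles are simple \cite[\S1]{Ik}. Therefore
\begin{equation}\label{Romega}
R_\Phi=\sum_\omega R_\Phi^\omega,\qquad R^\omega_{\tau_t\Phi}=\omega(t)R^\omega_\Phi,
\end{equation}
where $\omega$ runs over $|\cdot|^2$ and the characters $\eta|\cdot|$ with $\eta^2=1$.

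\begin{prop}\label{prop:R}
The maps $\Phi\mapsto R^\omega_\Phi$ extend continuously to $\cS(X(\A))$, with values in smooth functions on $[\Sp_6]$ of moderate growth of a fixed exponent. Equations \eqref{PSX} and \eqref{Romega} remain valid. If $\Phi=\Phi_v\Phi^v$ with $\Phi_v\in C_c^\infty(X^\circ(F_v))$ for some place $v$, then $R_\Phi=0$.
\end{prop}

\noindent For finite $v$, compare \cite[\S10]{GL1}. To treat all places at once we use Howe's notion of rank \cite{Ho}.

\begin{proof}
Restrict to those $\Phi$ that are fixed, under $\tau$, by a given open subgroup of $\widehat{\OO}^\times$. Then only finitely many $\omega$ occur. With $\delta_\Phi:=\theta_\Phi-\theta_{\F_X\Phi}$, we have
$$
\delta_{\tau_t\Phi}=\sum_\omega\big(\omega(t)^{-1}R^\omega_{\F_X\Phi}-\omega(t)R^\omega_\Phi\big).
$$
The characters $\omega^{\pm1}$ are distinct. So $R^\omega_\Phi$ is a linear combination of finitely many $\delta_{\tau_t\Phi}$, where the $t$ and the coefficients do not depend on $\Phi$. This expression is defined and continuous for all $\Phi$, commutes with right translation, and has the stated growth. The first two assertions follow by density.

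Let $\mathcal N$ be the Siegel unipotent radical, with elements $n(Z)$ indexed by symmetric matrices. A nondegenerate Fourier coefficient of $E(g,\Phi_{\eta_s})$ along $\mathcal N$ is a product of local Whittaker integrals (see \cite{KR}). These are holomorphic wherever the local section is \cite{Ka,Wa}, hence for $\mathrm{Re}(s)>0$ by (X2). Almost all of them equal $1$. Indeed, the section attached to $b_X$ is $L(s+2,\eta_v)L(2s+2,\eta_v^2)$ times the normalized spherical one, and the unramified Whittaker integral of the latter is the inverse of this factor. Thus the nondegenerate coefficients of $R^\omega_\Phi$ vanish. By continuity this holds for all $\Phi$.

Let $\lambda$ be a compactly supported distribution on $\mathcal N(F_v)$ whose Fourier transform vanishes on the singular matrices. The Fourier expansion shows that $R^\omega_{\lambda\Phi}$ vanishes on $\Sp_6(\A^v)$. By weak approximation it vanishes identically.

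Now fix $\Phi^v$ and $\alpha\in C_c^\infty(\Sp_6(F_v))$. On $C_c^\infty(X^\circ(F_v))$, the functional $\Phi_v\mapsto\int\alpha(g)R^\omega_{\Phi_v\Phi^v}(g)dg$ is integration against a smooth function $\kappa$. This function is annihilated by the transposes of all $\lambda$ as above. By \eqref{Romega} it is homogeneous, and $|\kappa(x)|\ll|x|^{-j}$ with $j=3$ or $j=4$. Let $x=t\,e_1\wedge e_2\wedge e_3$ with $t\in F_v^\times$. Then $|xn(Z)|\geq|t|$. Also $|xn(Z)|^{-4}dZ$ has finite mass, being a measure on the Lagrangian Grassmannian invariant under a maximal compact subgroup. So $Z\mapsto\kappa(xn(Z))$ is square integrable. Its Fourier transform is supported on the singular matrices, a null set, so it is zero. The points $xn(Z)$ are dense in $X^\circ(F_v)$, and thus $\kappa=0$. Since $\alpha$ and $\Phi^v$ are arbitrary, the last assertion follows.
\end{proof}

\section{Groups and orbits}\label{sec:orbits}

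The $i$th factor of $G$ acts on the plane $W_i$ with basis $e_i,e_i'$. For $h\in\SL_2$ put $h^\iota:=\begin{psmatrix}1&\\&-1\end{psmatrix}h\begin{psmatrix}1&\\&-1\end{psmatrix}$ and $\Delta(h):=(1,h,h^\iota)$. Let
\begin{align*}
x_b&:=(e_1+e_2+e_3)\wedge(e_1'\wedge e_2'+e_2'\wedge e_3'+e_3'\wedge e_1'),\\
x_1&:=-(e_2+e_3)\wedge(e_2'-e_3')\wedge e_1',
\end{align*}
and obtain $x_2,x_3$ from $x_1$ by permuting indices cyclically. Such permutations fix $x_b$ and $x_0$. By \cite[Lemmas 2.1--2.3]{GL1}, these five points represent the $G$-orbits in $X^\circ$ over any field of characteristic zero, and the stabilizers are
\begin{gather*}
G_{x_b}=\{(n(t_i))_i:t_1+t_2+t_3=0\},\qquad G_{x_1}=N_2\times\Delta(\SL_2),\\
G_{x_0}=\{(n(t_i)m(a_i))_i:a_1a_2a_3=1\}.
\end{gather*}
We give $G_{x_b}$ the measure $dt_1dt_2$. Writing $m_i(t)$ for $m(t)$ in the $i$th factor, we have, for $1\leq i\leq3$,
\begin{equation}\label{scale}
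tx_b=x_b\big(m_1(t)m_2(t)m_3(t)\big)^{-1},\qquad tx_i=x_im_i(t)^{-1},\qquad tx_0=x_0m_i(t)^{-1}.
\end{equation}
If $g=(n(t_i)m(a_i))_i$ and $t=t_1+t_2+t_3$, then up to sign and repetition the coordinates of $x_bg$ are $0$ and
\begin{equation}\label{coords}
\frac1{a_i},\qquad\frac{a_i}{a_{i+1}a_{i+2}},\qquad\frac t{a_1a_2a_3}.
\end{equation}

We need a slice through $x_1$. For $u=(u_1,u_2)$ put $\tilde u:=u_1e_2+u_2e_2'$, and let $\nu(u)$ be the endomorphism $w\mapsto\langle w,\tilde u\rangle e_1+\langle w,e_1\rangle\tilde u$ of $W$. It is linear in $u$, it has square zero, and $1+\nu(u)\in\Sp_6$. Set
\begin{equation}\label{slice}
x(u):=x_1(1+\nu(u))=(e_2+e_3+u_2e_1)\wedge(e_2'-e_3'-u_1e_1)\wedge(\tilde u-e_1').
\end{equation}
Then $x(0)=x_1$, $x(0,1)=x_b$ and $x(u)\Delta(h)=x(uh)$.

Locally or adelically, let $\cG$ be the space of triples $(a,k,g_2)$ with $a$ invertible, $k\in K$ and $g_2\in\SL_2$, with the measure $|a|^{-2}d^\times a\,dk\,dg_2$. We write its points as $g=(g_1,g_2,1)$, where $g_1=m(a)k$. Then
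\begin{equation}\label{fibre}
\int_{G_{x_1}\backslash G}\vartheta=\int_{\cG}\vartheta(g)\,dg,\qquad
\int_{G_{x_b}\backslash G}\vartheta=\int_{\cG}\int_{N_2\backslash\SL_2}\vartheta(\Delta(h)g)\,dh\,dg
\end{equation}
for integrable functions $\vartheta$ on the respective quotients. The second formula holds because $G_{x_b}$ projects onto the first copy of $N_2$ with kernel $\Delta(N_2)$. For $g\in\cG$ we write $\|g\|:=\|a\|\|a^{-1}\|\|g_2\|$ and $L(g):=\|a^{-1}g_2\|$.

\begin{lem}\label{lem:slice}
For $g\in\cG$ one has $|x(u)g|_v\geq\max(|a^{-1}g_2|_v,|u|_v)$ at every place, and $\|g\|\leq|a|^2L(g)^4$.
\end{lem}

\begin{proof}
We may take $k=1$. By \eqref{slice}, the coordinates of $x(u)g$ in $e_1'\wedge W_2\wedge W_3$ are, up to sign, the entries of $a^{-1}g_2$. Those in $e_1\wedge e_1'\wedge W_3$ are $\pm u_1$ and $\pm u_2$. This gives the first inequality. Since $|g_2|_v\geq1$, we have $\|a^{-1}\|\leq L(g)$. Hence $\|a\|\leq|a|L(g)$ and $\|g_2\|\leq|a|L(g)^2$, which gives the second.
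\end{proof}

\section{Local functions and the quadric}\label{sec:local}

Locally and adelically, the operator $I$ is
\begin{equation}\label{I}
I(f)(y):=\int_{G_{x_b}\backslash G}(gf)(x_b,y)\,dg,\qquad y\in Y^{\sm}.
\end{equation}
The integral converges absolutely, is continuous in $f$, and is smooth in $y$ \cite[Lemma 5.1, Propositions 7.1 and 9.3]{GH}. Its local image contains $C_c^\infty(Y^{\sm}(F_v))$ \cite[Lemma 5.3]{GH}. From \eqref{scale} and a change of variables we obtain
\begin{equation}\label{Itau}
I(\tau_tf)(y)=\chi(t)|t|^{D/2-2}I(f)(ty).
\end{equation}

Recall that $U=V_2\oplus V_3$. Let $d:=d_2+d_3\geq4$, and let $\cC$ be the variety of nonzero $w=(w_2,w_3)\in U$ with $\Q_2(w_2)=\Q_3(w_3)$. The representation $\rho\circ\Delta$ on Schwartz functions on $U$ is the Weil representation of $\Q_2-\Q_3$. For a Schwartz function $\Xi$ of $(u,w)\in\mathbb G_a^2\times U$ put
$$
(h\Xi)(u,\cdot):=\rho(\Delta(h))\big(\Xi(uh,\cdot)\big),\qquad
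I_{\cC}(\Xi)(w):=\int_{N_2\backslash\SL_2}(h\Xi)((0,1),w)\,dh\quad(w\in\cC).
$$
The operator $I_{\cC}$ is the one studied in \cite{Ge}. By the Iwasawa decomposition, the integral converges locally uniformly in $w$ and is continuous in $\Xi$.

\subsection{Restriction to the slice}
For $g\in\cG$ put $\Omega_g(u):=\Phi(x(u)g)$.

\begin{lem}\label{lem:Omega}
Let $\Phi\in\cS(X(\A))$. In the finite variables, $\Omega_g$ is supported in a compact set independent of $g$. It is invariant under translation by $\ell\widehat{\OO}^2$ for a positive integer $\ell\ll\|g\|^2$. For each constant coefficient differential operator $\partial$ on $F_\infty^2$ there is a $C$ such that, for all $N$,
$$
|\partial\Omega_g(u)|\ll_N\|g\|^CL(g)^{-N}\|u\|^{-N}.
$$
The analogous statements hold at a single place.
\end{lem}

\begin{proof}
The assertion on supports follows from (X2), (X3) and Lemma \ref{lem:slice}. We have
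$$
x(u+u')g=x(u)g\cdot\big(1+g^{-1}(1-\nu(u))\nu(u')g\big).
$$
The entries of $g^{\pm1}$ have a common denominator in $\ZZ$ of size at most $\|g\|$, and the invariance follows. The same identity writes $\partial\Omega_g(u)$ as a combination of finitely many $\mathcal D\Phi(x(u)g)$, with coefficients that are polynomial in $u_\infty$ and $g_\infty^{\pm1}$. Now apply \eqref{Phibound} with $t=1$. By Lemma \ref{lem:slice}, $|x(u)g|^{-1}\leq|a|\leq\|g\|$ and $\|x(u)g\|^2\geq L(g)\|u\|$.
\end{proof}

For a local or adelic point $\xi$ of $V_1^\circ:=V_1-\{0\}$, define
\begin{equation}\label{Xi}
\Xi_\xi(f)(u,w):=\int_{\cG}(gf)(x(u),\xi,w)\,dg .
\end{equation}
For a pure tensor this is $\int_{\cG}\rho_1(g_1)\varphi_1(\xi)\;\Omega_g\otimes\rho_2(g_2)\varphi_2\otimes\varphi_3\,dg$.

\begin{lem}\label{lem:Xi}
The local integral \eqref{Xi} converges in $\cS(F_v^2\times U(F_v))$ and is a smooth function of $\xi$ with values in that space. The adelic integral lies in $\cS(\A^2\times U(\A))$. If $w\in\cC$ and $\Q_1(\xi)=\Q_2(w_2)$, then
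\begin{equation}\label{IXi}
I_{\cC}(\Xi_\xi(f))(w)=I(f)(\xi,w).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi$ range over a compact subset of $V_1^\circ(F_v)$. If $v$ is infinite, $\rho_1(g_1)\varphi_1(\xi)$ and its derivatives in $\xi$ are $O(\|a\|^{-N})$ for all $N$. By Lemmas \ref{lem:slice} and \ref{lem:Omega} and the moderate growth of $\rho_2$, every seminorm of the integrand and of its derivatives in $\xi$ is $O(\|g\|^{-N})$ for all $N$. If $v$ is finite, $|a|$ and $L(g)$ are bounded on the support of the integrand, which is therefore compact. For unramified data with $|\xi|_v=1$, the support is given by $|a|_v=1$ and $g_2\in\SL_2(\OO_v)$, and the integral is $\one_{\OO_v^2\times U(\OO_v)}$. This proves the first two assertions. Finally,
\begin{equation}\label{hXi}
(h\Xi_\xi(f))((0,1),w)=\int_{\cG}(\Delta(h)gf)(x_b,\xi,w)\,dg
\end{equation}
for all $w\in U$, so \eqref{IXi} follows from \eqref{fibre}.
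\end{proof}

\subsection{The boundary term of the quadric}
Let $\kappa_0$ be the integral of $\chi_2\chi_3$ over the group of idele classes of norm one. For $\varphi\in\cS(\A)$ put
\begin{equation}\label{Zflat}
Z^\flat(\varphi,s):=\int_{|a|\geq1}\big(\varphi(a)|a|^s+\widehat\varphi(a)|a|^{1-s}\big)\chi_2\chi_3(a)\,d^\times a+\frac{\kappa_0\widehat\varphi(0)}{s-1}.
\end{equation}
Tate's formula says that $\int_{\A^\times}\varphi(a)\chi_2\chi_3(a)|a|^sd^\times a=Z^\flat(\varphi,s)-\kappa_0\varphi(0)/s$.

\begin{lem}\label{lem:rank1}
Let $\Omega\in\cS(\A^2)$. Let $\vartheta_z$ and $c_z$ be continuous functions on $[\SL_2]$ and $\SL_2(\A)$ respectively, entire in $z$, with
$$
c_z(n(t)m(a)h)=\chi_2\chi_3(a)|a|^{d/2-2z}c_z(h).
$$
Suppose that $\Lambda\vartheta_z(h):=\vartheta_z(h)-\sum_{\gamma\in B_2(F)\backslash\SL_2(F)}(c_z\one_{H>1})(\gamma h)$ is bounded, locally uniformly in $z$. Put $s:=2z+2-d/2$ and $\Omega^k(a):=\Omega((0,a)k)$. Then for $\mathrm{Re}(s)>1$,
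\begin{equation}\label{rank1}
\begin{split}
&\Omega(0)\int_{[\SL_2]}\vartheta_z+\int_{N_2(\A)\backslash\SL_2(\A)}\Omega((0,1)h)c_z(h)\,dh\\
&\qquad=\Omega(0)\int_{[\SL_2]}\Lambda\vartheta_z+\int_Kc_z(k)Z^\flat(\Omega^k,s)\,dk .
\end{split}
\end{equation}
The right side is holomorphic apart from a possible simple pole at $z=(d-2)/4>0$. Its value at $z=0$ depends only on $\Omega$, $\vartheta_0$ and $c_0$.
\end{lem}

\begin{proof}
Unfolding gives $\int_{[\SL_2]}(\vartheta_z-\Lambda\vartheta_z)=\kappa_0s^{-1}\int_Kc_z$. The second integral on the left is
$$
\int_Kc_z(k)\int_{\A^\times}\Omega^k(a)\chi_2\chi_3(a)|a|^sd^\times a\,dk .
$$
After inserting Tate's formula, the two terms containing $s^{-1}$ cancel.
\end{proof}

For $\Xi=\Omega\otimes\varphi$, take $\vartheta_z$ and $c_z$ to be the analogues of $\Theta_{i,2z}$ and $c_{i,2z}$ for $\varphi\in\cS(U(\A))$. The hypothesis of Lemma \ref{lem:rank1} holds by Lemma \ref{lem:Psi}, and \eqref{rank1} is $\beta(\Xi,z)$. Thus $\beta(\Xi):=\beta(\Xi,0)$ is well defined, and $\beta$ is a tempered distribution.

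\section{The summation formula}\label{sec:sum}

We prove parts (1) and (2) of Theorem \ref{thm:main}, granting Propositions \ref{prop:AC1} and \ref{prop:AC2} below. Let $f$ be a pure tensor. We view $\Theta_{i,z}$, $c_{i,z}$ and $\Psi_{i,z}$ as functions on $G(\A)$ through the $i$th factor and drop $z$ from the notation. Put $\Theta:=\Theta_1\Theta_2\Theta_3$. For $\alpha\in\{b,0,1,2,3\}$ let
$$
O_\alpha(\vartheta):=\int_{G_{x_\alpha}(F)\backslash G(\A)}\Phi(x_\alpha g)\vartheta(g)\,dg .
$$
Since $\theta_{|\Phi|}$ and $R_\Phi$ have moderate growth, the unfolding
$$
\int_{[G]}(\theta_\Phi+R_\Phi)\Theta=\sum_\alpha O_\alpha(\Theta)+\int_{[G]}R_\Phi\Theta
$$
converges absolutely for $\mathrm{Re}(z)$ large. We write the result as $\Sigma(f,z)+\B_{\vx}(f,z)$, where
\begin{align}
\Sigma(f,z):={}&O_b(\Theta-c_1c_2c_3)+O_0(\Psi_1\Psi_2\Psi_3)+\sum_{i=1}^3O_i(\Psi_i\Theta_{i+1}\Theta_{i+2}),\label{Sigma}\\
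\B_{\vx}(f,z):={}&O_b(c_1c_2c_3)+O_0(\Theta-\Psi_1\Psi_2\Psi_3)+\sum_{i=1}^3O_i(c_i\Theta_{i+1}\Theta_{i+2})+\int_{[G]}R_\Phi\Theta .\label{Bvx}
\end{align}
For $\mathrm{Re}(z)$ large, the terms of \eqref{Sigma} converge absolutely by Propositions \ref{prop:AC1} and \ref{prop:AC2}. By subtraction, so do those of \eqref{Bvx}. In this range \eqref{PSX} gives
\begin{equation}\label{idz}
\Sigma(f,z)+\B_{\vx}(f,z)=\Sigma(\F_Xf,z)+\B_{\vx}(\F_Xf,z).
\end{equation}

Expand $\Theta-c_1c_2c_3$ into seven products of the $c_i$ and $\Psi_i$. By Proposition \ref{prop:AC1}, the four products with at least two factors $\Psi_i$ contribute an entire function of $z$. At $z=0$ these four add up to the sum of $\rho(g)(\varphi_1\otimes\varphi_2\otimes\varphi_3)(y)$ over all $y\in V(F)$ with at most one $y_i=0$. Integration over $[G_{x_b}]$ selects the $y$ lying on $Y$, so the contribution is $\sum_{y\in Y^{\sm}(F)}I(f)(y)$.

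Likewise $O_0(\Psi_1\Psi_2\Psi_3)$ is entire. At $z=0$, integration over $[N_2^3]$ selects $\prod_i\cC_i(F)$. The diagonal torus of $G_{x_0}(F)$ acts freely on this set, so unfolding gives $\B_0(f)$. The remaining terms of \eqref{Sigma} form three pairs, which are treated in Proposition \ref{prop:AC2}. We conclude that $\Sigma(f,z)$ is meromorphic on $\CC$, regular at $0$, and that
\begin{equation}\label{Sigma0}
\Sigma(f):=\Sigma(f,0)=\sum_{y\in Y^{\sm}(F)}I(f)(y)+\sum_{i=0}^3\B_i(f),
\end{equation}
with absolutely convergent sums.

It remains to continue $\B_{\vx}(f,z)$. Let $t$ be the square of an idele, with $r:=|t|>1$. Put $\tau:=\tau_t$ and
\begin{equation}\label{P}
P_z(\tau):=(\tau-r)(\tau-r^2)(\tau-r^{D/2-2-3z})\prod_{i=1}^3(\tau-r^{d_i/2-z}).
\end{equation}

\begin{lem}\label{lem:rec}
For $\mathrm{Re}(z)$ large one has $\B_{\vx}(P_z(\tau)f,z)=0$.
\end{lem}

\begin{proof}
Quadratic characters are trivial on $t$. By \eqref{Romega}, the first two factors annihilate the last term of \eqref{Bvx}. For the other terms we use \eqref{scale} and change variables. Left translation by $m_1(t)m_2(t)m_3(t)$ multiplies the measure on $G_{x_b}\backslash G$ by $r^{-4}$. Left translation by $m(t)$ multiplies the measure on $N_2\backslash\SL_2$ by $r^{-2}$. So replacing $\Phi$ by $\tau\Phi$ multiplies $O_b(c_1c_2c_3)$ by $r^{D/2-2-3z}$, and multiplies $O_i(c_i\Theta_{i+1}\Theta_{i+2})$ by $r^{d_i/2-z}$.

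The integral $O_0(\vartheta_1\vartheta_2\vartheta_3)$ depends only on the constant terms $\vartheta_i^{\ct}$. In it, replacing $\Phi$ by $\tau\Phi$ has the same effect as replacing $\vartheta_i^{\ct}$ by $\vartheta_i^{\ct}(m(t)\,\cdot)$, for any one index $i$ that we choose. Let the factor $\tau-r^{d_i/2-z}$ act through the $i$th function. It then annihilates $c_i$, so it has the same effect on $\Theta_i^{\ct}$ as on $\Psi_i^{\ct}$. The product of the three factors therefore annihilates $O_0(\Theta)-O_0(\Psi_1\Psi_2\Psi_3)$.
\end{proof}

Since $D\geq6$, all roots of $P_0$ are greater than $1$. The resultant of $P_z(\tau)$ and $\tau^6P_z(\tau^{-1})$ is thus an entire function of $z$ that does not vanish at $0$. Hence there is a Laurent polynomial $\Pi_z$, with coefficients meromorphic on $\CC$ and regular at $0$, such that
\begin{equation}\label{Bezout}
\Pi_z(\tau)\equiv1\quad\text{and}\quad\Pi_z(\tau^{-1})\equiv0\pmod{P_z(\tau)}.
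\end{equation}
Apply \eqref{idz} to $\Pi_z(\tau)f$, whose Fourier transform is $\Pi_z(\tau^{-1})\F_Xf$. Lemma \ref{lem:rec} gives
\begin{equation}\label{solve}
\B_{\vx}(f,z)=\Sigma(\Pi_z(\tau^{-1})\F_Xf,z)-\Sigma(\Pi_z(\tau)f,z).
\end{equation}
The right side is meromorphic on $\CC$ and regular at $0$. So $\B_{\vx}(f):=\B_{\vx}(f,0)$ is defined, and Lemma \ref{lem:rec} remains true at $z=0$. Setting $z=0$ in \eqref{idz} and using \eqref{Sigma0} completes the proof of parts (1) and (2) of Theorem \ref{thm:main}. \qed

\begin{rem}
Under the hypotheses of \cite[Theorem 1.3]{GH}, the function $R_\Phi$ and every term involving a $c_i$ vanish. Then $\B_{\vx}(f)=0$, and $\B_i(f)$ is the value of $O_i(\Theta)$ at $z=0$. By \cite[Proposition 10.4]{GH}, we recover that theorem.
\end{rem}

\section{Absolute convergence}\label{sec:AC}

We keep the notation of \S\ref{sec:sum}.

\begin{prop}\label{prop:AC1}
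Let $\vartheta_i\in\{c_i,\Psi_i\}$. Then $O_b(\vartheta_1\vartheta_2\vartheta_3)$ converges absolutely for $\mathrm{Re}(z)$ large. If $\vartheta_i=\Psi_i$ for at least two indices, it converges absolutely and locally uniformly for all $z$. So does $O_0(\Psi_1\Psi_2\Psi_3)$. These statements persist when $\Psi_i$ is replaced by $\Psi_i^+$.
\end{prop}

\begin{proof}
Write $g=(n(t_i)m(a_i)k_i)_i$, $t=\sum_it_i$, $H=|a_1a_2a_3|$ and $\mu=\|x_bg\|$. By \eqref{coords},
$$
|a_i|^{-1}\leq\|a_i^{-1}\|\leq\mu,\qquad|a_1|\leq\mu|a_2a_3|,\qquad|x_bg|^{-1}\leq H^{1/3}.
$$
Also $\|a_i\|\leq|a_i|\mu$ and $\|t\|\leq\mu\prod_i\|a_i\|$, so
$$
\|t\|\prod_i\|a_i\|\|a_i^{-1}\|\leq H^2\mu^{10}.
$$
By \eqref{heights} and \eqref{Phibound} there is therefore an $M$ such that, for every $C$,
$$
\int_{G_{x_b}(\A)\backslash G(\A)}|\Phi(x_bg)|\,\mu^CH^{-M}dg<\infty .
$$
Let $m_1$ be any real number, and let $m_2,m_3\geq M+\max(0,M-m_1)$. The first two inequalities above give $\prod_i|a_i|^{-m_i}\leq\mu^CH^{-M}$ for some $C$. Now $|c_i|\ll|a_i|^{d_i/2-\mathrm{Re}(z)}$, while Lemma \ref{lem:Psi} allows $m_i$ to be as large as we like when $\vartheta_i=\Psi_i$. By cyclic symmetry this proves the assertions on $O_b$.

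For $O_0$, use the coordinates $a_1,a_2\in F^\times\backslash\A^\times$ and $b=a_1a_2a_3\in\A^\times$. Lemma \ref{lem:Psi}, applied with the exponents $M$ and $M\pm1$, gives
$$
|\Psi_1\Psi_2\Psi_3|\ll|b|^{-M}\prod_{i=1}^2\min(|a_i|,|a_i|^{-1}).
$$
The integrals over $a_1$ and $a_2$ converge. We have $|x_0g|=|b|^{-1}$ and $\|x_0g\|=\|b^{-1}\|$. Since $|b|\|b^{-1}\|^2=\|b\|\|b^{-1}\|$, the integral over $b$ converges for $M$ large, by \eqref{heights} and \eqref{Phibound}.
\end{proof}

\begin{prop}\label{prop:AC2}
The two integrals in
\begin{equation}\label{pair}
O_b(\Psi_1c_2c_3)+O_1(\Psi_1\Theta_2\Theta_3)
\end{equation}
converge absolutely for $\mathrm{Re}(z)$ large. Their sum extends meromorphically to $\CC$, with no pole except possibly at $z=(d-2)/4$. Its value at $0$ is $\B_1(f)$, and the sum \eqref{B1} converges absolutely.
\end{prop}

\begin{proof}
By Lemma \ref{lem:slice},
\begin{equation}\label{absorb}
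|a|^{-M}L(g)^{-2M}\leq\|g\|^{-M/2}\qquad(g\in\cG).
\end{equation}
For $\mathrm{Re}(z)$ large, $\Theta_2$ and $\Theta_3$ are bounded. The second integral then converges by Lemmas \ref{lem:Psi} and \ref{lem:Omega}, \eqref{absorb} and \eqref{heights}. The first converges by Proposition \ref{prop:AC1}. Put
$$
\vartheta_{g,z}(h):=\Theta_{2,z}(hg_2)\Theta_{3,z}(h^\iota),\qquad c_{g,z}(h):=c_{2,z}(hg_2)c_{3,z}(h^\iota).
$$
Let $J(g,z)$ be the expression \eqref{rank1} formed from $\Omega_g$, $\vartheta_{g,z}$ and $c_{g,z}$. By \eqref{fibre}, the sum \eqref{pair} equals
\begin{equation}\label{pair2}
\int_{\cG}\Psi_{1,z}^{\ct}(g_1)J(g,z)\,dg .
\end{equation}
Let $z$ range over a compact subset of $\CC$, and let $s=2z+2-d/2$. We claim that Lemma \ref{lem:rank1} applies, and that there is a $C$ such that, for all $N$,
\begin{equation}\label{Jbound}
|(s-1)J(g,z)|\ll_N\|g\|^CL(g)^{-N}.
\end{equation}

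To bound the automorphic function $\Lambda\vartheta_{g,z}$, we may assume $H(h)=\hgt(h)\gg1$. Then
$$
\Lambda\vartheta_{g,z}(h)=(\Psi_2\Psi_3+\Psi_2c_3+c_2\Psi_3)(hg_2,h^\iota)+c_{g,z}(h)\one_{H(h)\leq1}.
$$
We have $H(h^\iota)=H(h)$ and $\|g_2\|^{-1}\leq H(hg_2)/H(h)\leq\|g_2\|$. So Lemma \ref{lem:Psi} bounds this expression by a power of $\|g_2\|$. The same kind of bound holds for $c_{g,z}$ on $K$. Lemma \ref{lem:Omega} now handles the first term on the right of \eqref{rank1}.

For the second term we use \eqref{Zflat}. Choose $N_0$ so that $\|a'\|^{-N_0}(|a'|^{\mathrm{Re}(s)}+|a'|^{1-\mathrm{Re}(s)})$ has bounded integral over the ideles with $|a'|\geq1$. By Lemma \ref{lem:Omega}, the function $\Omega_g^k$ has support in a fixed compact set in the finite variables. Its Fourier transform has support in $\ell^{-1}$ times a fixed compact set, where $\ell\ll\|g\|^2$. Integrating by parts a fixed number of times at the infinite places, we see that both functions are
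$$
O_N\big(\|g\|^CL(g)^{-N}\|a'\|^{-N_0}\big)
$$
at $a'\in\A$, with $C$ independent of $N$. This proves \eqref{Jbound}.

By Lemma \ref{lem:Psi}, \eqref{absorb} and \eqref{Jbound}, the integrand of \eqref{pair2} times $s-1$ is $O(\|g\|^{C-M/2})$ for all large $M$. This gives the continuation. At $z=0$, the last assertion of Lemma \ref{lem:rank1} yields
$$
J(g,0)=\beta\big(\Omega_g\otimes\rho_2(g_2)\varphi_2\otimes\varphi_3\big),
$$
and $\Psi_{1,0}^{\ct}(g_1)=\sum_{\xi\in\cC_1(F)}\rho_1(g_1)\varphi_1(\xi)$. The bound on $\Psi_1^+$ shows that the sum over $\xi$ and the integral over $\cG$ converge absolutely together. Lemma \ref{lem:Xi} lets us move the integral inside $\beta$. The result is $\sum_\xi\beta(\Xi_\xi(f))$.
\end{proof}

\begin{prop}\label{prop:decay}
For every $A>0$ and all expanding $t$, one has
$$
|\Sigma(\tau_tf)|+|\B_0(\tau_tf)|\ll_A|t|^{-A}.
$$
\end{prop}

\begin{proof}
The functions $\tau_t\Phi$ are all fixed by one open subgroup of $\Sp_6(\widehat{\OO})$, and their supports at the finite places are uniformly bounded. Repeat the two preceding proofs at $z=0$, using \eqref{Phibound} with the given $A$. The additional factor $|x|^{-A}$ is at most $H^{A/3}$ on the open orbit, $|b|^A$ on the orbit of $x_0$, and $\|g\|^A$ on the slice. In each case it is absorbed by increasing $M$.
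\end{proof}

\section{The $L^2$-theory}\label{sec:L2}

This section is local: all groups and varieties are identified with their $F_v$-points. We give $Y^{\sm}$ the measure $dy$ obtained by dividing a Haar measure on $V$ by $d(\Q_1-\Q_3)\,d(\Q_2-\Q_3)$, as in \cite[\S11]{GH}, and put $L^2(Y):=L^2(Y^{\sm},dy)$. The orbit $x_bG$ has full measure in $X^\circ$. We normalize the invariant measure on $X^\circ$ to agree with that of $G_{x_b}\backslash G$. Parentheses denote $L^2$ inner products. The proof of the next lemma adapts an argument of Weil \cite{We}.

\begin{lem}\label{lem:Weil}
For $\varphi,\varphi'\in\cS(V)$ and $g,g'\in G$ one has
\begin{gather}
\int_{G_{x_b}}|(\rho(ng)\varphi,\rho(g')\varphi')|\,dn\ll H(g)^{2/3}H(g')^{2/3},\label{Young}\\
\int_{G_{x_b}}(\rho(n)\varphi,\varphi')\,dn=\int_{Y^{\sm}}\varphi\overline{\varphi'}\,dy.\label{Weil}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{Young} we may take pure tensors. The Cartan decomposition and the formula for $\rho_i(m(a))$ give $|(\rho_i(h)\varphi_i,\varphi_i')|\ll|h|^{-d_i/2}\leq|h|^{-1}$. If $g_i=n(b)m(a)k$ and $g_i'=n(b')m(a')k'$, then
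$$
|g_i'^{-1}n(t)g_i|\geq\max\big(1,|t+b-b'|/|aa'|\big).
$$
Hence $t\mapsto(\rho_i(n(t)g_i)\varphi_i,\rho_i(g_i')\varphi_i')$ has $L^{3/2}$-norm $O(|aa'|^{2/3})$. The left side of \eqref{Young} is the value at $0$ of the convolution of the absolute values of these three functions. Young's inequality bounds it by the product of their $L^{3/2}$-norms.

Next, $|\int_{V_i}\varphi_i\,\psi(t\Q_i)|$ is a constant multiple of $|\rho_i(\begin{psmatrix}&1\\-1&\end{psmatrix}n(t))\varphi_i(0)|$, which is $O(\|t\|^{-d_i/2})$. By Young's inequality again,
$$
\mu_Y(\varphi):=\int_{t_1+t_2+t_3=0}\Big(\int_V\varphi\,\psi\big(\textstyle\sum_it_i\Q_i\big)\Big)dt_1dt_2
$$
is a tempered distribution. By Fourier inversion, the pushforward of $\varphi$ along $(\Q_1-\Q_3,\Q_2-\Q_3)$ has a continuous density, whose value at $0$ is $\mu_Y(\varphi)$. So $\mu_Y$ is a positive measure supported on $Y$. It equals $dy$ on $Y^{\sm}$, where the map is a submersion.

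To obtain \eqref{Weil} it remains to see that $\mu_Y$ has no mass on the singular locus. By symmetry it suffices to consider the set $y_2=y_3=0$. Take $\varphi=\kappa_1(y_1)\kappa_2(y_2/\epsilon)\kappa_3(y_3/\epsilon)$, where $0\leq\kappa_i\in C_c^\infty(V_i)$, $\kappa_2(0)=\kappa_3(0)=1$ and $|\epsilon|\leq1$. For $i=2,3$, the integral over $V_i$ is
$$
\ll|\epsilon|^{d_i}\|\epsilon^2t_i\|^{-1}\leq\min(|\epsilon|^2,|t_i|^{-1}).
$$
Thus $\mu_Y(\varphi)\to0$ as $\epsilon\to0$, by dominated convergence.
\end{proof}

The following formula identifies the inner product on $Y$ with an averaged matrix coefficient, of the kind used by Li \cite{Li} to unitarize theta lifts.

\begin{thm}\label{thm:inner}
The map $I:\cS(X\times V)\to L^2(Y)$ is well defined, and continuous if $v$ is infinite. One has
\begin{equation}\label{inner}
(I(f),I(f'))=\int_G(gf,f')\,dg,
\end{equation}
where the inner product on the right is that of $L^2(X^\circ\times V)$ and the integral converges absolutely.
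\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{L1}
\int_{G_{x_b}\backslash G}|\Phi(x_bg)|H(g)^{2/3}dg<\infty\qquad(\Phi\in\cS(X)).
\end{equation}
In Iwasawa coordinates put $\alpha:=\max_i|a_i|$, $H:=|a_1a_2a_3|$ and $\mu:=\alpha^2/H$. By \eqref{coords}, $|x_bg|\asymp\max(|t|,\alpha^2)/H$. So (X2) bounds the integral of $|\Phi(x_bg)|$ over $t$ by a constant times $\alpha^2\mu^{-7/4}\max(1,\mu)^{-1}$. Multiplying by $H^{2/3}H^{-2}$, we are left with
$$
\int_{(F_v^\times)^3}(H/\alpha^3)^{2/3}\mu^{1/4}\max(1,\mu)^{-1}d^\times a .
$$
By symmetry assume $\alpha=|a_1|$, and use the coordinates $a_2/a_1$, $a_3/a_1$ and $a_1/(a_2a_3)$. The first two have absolute values at most $1$, with product $H/\alpha^3$. The third has absolute value $\mu$. The integral converges.

Let $f=\Phi\otimes\varphi$ and $f'=\Phi'\otimes\varphi'$. By Lemma \ref{lem:Weil}, the norm of $\rho(g)\varphi$ in $L^2(Y)$ is $O(H(g)^{2/3})$. So \eqref{L1} shows that \eqref{I} converges in $L^2(Y)$, and \eqref{Weil} gives
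$$
(I(f),I(f'))=\int_{(G_{x_b}\backslash G)^2}\Phi(x_bg)\overline{\Phi'(x_bg')}\int_{G_{x_b}}(\rho(ng)\varphi,\rho(g')\varphi')\,dn\,dg\,dg'.
$$
By \eqref{Young} and \eqref{L1}, this converges absolutely. Combine $n$ and $g$ into a single variable in $G$, and translate it on the left by $g'$. We obtain
$$
\int_G\Big(\int_{G_{x_b}\backslash G}\Phi(x_bg'g)\overline{\Phi'(x_bg')}\,dg'\Big)(\rho(g)\varphi,\varphi')\,dg,
$$
which is the right side of \eqref{inner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
By (X1), the right side of \eqref{inner} is unchanged when $\F_X$ is applied to both $f$ and $f'$. Hence $\|I(\F_Xf)\|_2=\|I(f)\|_2$. Elements of $\cS(Y)$ are continuous on $Y^{\sm}$, so $\F_X$ preserves $\ker I$. It induces an isometric involution $\F_Y$ of $\cS(Y)$. This space contains $C_c^\infty(Y^{\sm})$, and so is dense in $L^2(Y)$.
\end{proof}

We also need the analogue for the quadric. Let $\widehat\Xi$ be the symplectic Fourier transform of $\Xi$ in the variable $u$. It is unitary and commutes with the action of $\SL_2$.

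\begin{lem}\label{lem:quadL2}
The functions $I_{\cC}(\Xi)$ and $I_{\cC}(\widehat\Xi)$ have the same finite norm in $L^2(\cC)$.
\end{lem}

\begin{proof}
Repeat the argument above with $\SL_2$, $N_2$ and $F_v^2$ in place of $G$, $G_{x_b}$ and $X$. Since $d\geq4$, matrix coefficients of $\rho\circ\Delta$ are $O(|h|^{-2})$. The analogue of \eqref{Young} therefore holds with the bound $H(h)H(h')$. A cutoff at scale $\epsilon$ around the origin has mass $O(|\epsilon|^{d-2})$, which gives the analogue of \eqref{Weil}. The analogue of \eqref{L1} is $\int_{F_v^2}|\Omega(u)||u|^{-1}du<\infty$. It follows that $(I_{\cC}\Xi,I_{\cC}\Xi')$ is a constant multiple of $\int_{\SL_2}(h\Xi,\Xi')dh$.
\end{proof}

Taking products over places and extending by continuity, we see that Theorem \ref{thm:inner} and Lemma \ref{lem:quadL2} hold over $F_S$ for any finite set of places $S$.

\section{Descent to $Y$}\label{sec:descent}

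We return to the number field $F$. Any $f\in\cS(X(\A)\times V(\A))$ can be written as $f_Sf^S$, where $S$ contains the infinite places and $f^S$ is the product of the functions $b_X\otimes\one_{V(\OO_v)}$. Enlarge $S$ so that all data are unramified outside it. For $v\notin S$, the function $I(b_X\otimes\one_{V(\OO_v)})$ equals $1$ at the integral points with $\Q_i(y_i)=1$ \cite[Proposition 8.1]{GH}, and such points exist. Thus $I(f)=0$ if and only if $I(f_S)=0$. By \S\ref{sec:L2} and \eqref{Itau}, the kernel of $I$ is stable under $\F_X$ and under the $\tau_t$.

We begin with the quadric. For split forms, finer results of this type are proved in \cite{Hs} by local methods.

\begin{lem}\label{lem:betadescent}
Let $\Xi=\Xi_S\Xi^S\in\cS(\A^2\times U(\A))$. If $I_{\cC}(\Xi_S)=0$, then $\beta(\Xi)=0$.
\end{lem}

\begin{proof}
We first derive a form of Getz's summation formula \cite{Ge}: for every $\Xi$,
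\begin{equation}\label{PSquad}
\sum_{w\in\cC(F)}I_{\cC}(\Xi)(w)+\beta(\Xi)=\sum_{w\in\cC(F)}I_{\cC}(\widehat\Xi)(w)+\beta(\widehat\Xi).
\end{equation}
Let $\Xi=\Omega\otimes\varphi$, with $\vartheta_z$ and $c_z$ as at the end of \S\ref{sec:local}. For $\mathrm{Re}(z)$ large, unfolding gives
$$
\int_{[\SL_2]}\sum_{u\in F^2}\Omega(uh)\vartheta_z(h)\,dh=\beta(\Xi,z)+\int_{N_2(F)\backslash\SL_2(\A)}\Omega((0,1)h)(\vartheta_z-c_z)(h)\,dh .
$$
The last integral is entire by Lemma \ref{lem:Psi}, and equals $\sum_wI_{\cC}(\Xi)(w)$ at $z=0$. The left side is invariant under $\Omega\mapsto\widehat\Omega$, by Poisson summation on $F^2$. This proves \eqref{PSquad}.

Let $t\in F_\infty^\times$ be a square with $r:=|t|>1$, and put $\tau\Xi(u,w):=r\,\Xi(tu,w)$. Then $\widehat{\tau\Xi}=\tau^{-1}\widehat\Xi$, and $I_{\cC}(\tau\Xi)$ is a multiple of $I_{\cC}(\Xi)(t\,\cdot)$. The operator $\tau$ multiplies the two integrals in \eqref{beta} by $r$ and $r^{d/2-1-2z}$ respectively. So $\beta$ is annihilated by $p(\tau):=(\tau-r)(\tau-r^{d/2-1})$, whose roots exceed $1$. As in \eqref{Bezout}, choose $\Pi$ with $\Pi(\tau)\equiv1$ and $\Pi(\tau^{-1})\equiv0$ modulo $p(\tau)$.

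Now suppose $I_{\cC}(\Xi_S)=0$, and apply \eqref{PSquad} to $\Pi(\tau)\Xi$. The sum on the left vanishes, and so does the sum on the right, by Lemma \ref{lem:quadL2}. What remains is $\beta(\Xi)=0$.
\end{proof}

\begin{prop}\label{prop:Bi}
If $I(f)=0$, then $\beta(\Xi_\xi(f))=0$ for every $\xi\in\cC_1(F)$. Hence $\B_i(f)=0$ for $1\leq i\leq3$.
\end{prop}

\begin{proof}
Write $\Xi_\xi(f)=\Xi_\xi(f_S)\Xi^S$. Equation \eqref{IXi} controls $I_{\cC}(\Xi_\xi(f_S))$ only on the hypersurface $\Q_2(w_2)=0$. We therefore vary $\xi$ and reassemble the resulting functions.

For $u\in F_S^2$ and $t\in F_S$, let $n_u(t)\in\SL_2(F_S)$ be the transvection $u'\mapsto u'+t\langle u',u\rangle u$. Then $n_0(t)=1$, $n_{(0,1)}(t)=n(t)$ and $n_{uh}(t)=h^{-1}n_u(t)h$. Define operators on $\cS(F_S^2\times U(F_S))$ by
$$
(\mathcal T_t\Xi)(u,\cdot):=\rho_2(n_u(t))\big(\Xi(u,\cdot)\big).
$$
The matrix $n_u(t)$ is polynomial in $(u,t)$, and $\rho_2$ is smooth and of moderate growth. So these operators preserve the Schwartz space and grow at most polynomially in $t_\infty$. They commute with $\SL_2(F_S)$. They do not change $\Xi(0,w)$, and they multiply $\Xi((0,1),w)$ by $\psi(t\Q_2(w_2))$. From \eqref{beta} and the definition of $I_{\cC}$ we get
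\begin{equation}\label{Tt}
\beta((\mathcal T_t\Xi)\Xi^S)=\beta(\Xi\,\Xi^S),\qquad I_{\cC}(\mathcal T_t\Xi)(w)=\psi(t\Q_2(w_2))I_{\cC}(\Xi)(w).
\end{equation}

Let $\kappa\in C_c^\infty(V_1^\circ(F_S))$. The map $\Q_1$ is a submersion on $V_1^\circ(F_S)$. By Lemma \ref{lem:Xi}, the fibre integral
$$
M_c:=\int_{\Q_1(\xi')=c}\kappa(\xi')\,\Xi_{\xi'}(f_S)\,\frac{d\xi'}{d\Q_1}
$$
is a smooth, compactly supported function of $c\in F_S$ with values in $\cS(F_S^2\times U(F_S))$. Its Fourier transform is a Schwartz function. Hence
$$
\Xi':=\int_{F_S}\mathcal T_{-t}\Big(\int_{F_S}M_c\,\psi(tc)\,dc\Big)dt
$$
converges in $\cS(F_S^2\times U(F_S))$. By \eqref{Tt}, Fourier inversion and \eqref{IXi},
$$
I_{\cC}(\Xi')(w)=I_{\cC}(M_{\Q_2(w_2)})(w)=\int_{\Q_1(\xi')=\Q_2(w_2)}\kappa(\xi')\,I(f_S)(\xi',w)\,\frac{d\xi'}{d\Q_1}=0
$$
for all $w\in\cC(F_S)$. Lemma \ref{lem:betadescent}, \eqref{Tt} and Fourier inversion now give
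$$
0=\beta(\Xi'\Xi^S)=\beta(M_0\Xi^S)=\int_{\cC_1(F_S)}\kappa(\xi')\,\beta(\Xi_{\xi'}(f_S)\Xi^S)\,\frac{d\xi'}{d\Q_1}.
$$
The function $\xi'\mapsto\beta(\Xi_{\xi'}(f_S)\Xi^S)$ is continuous and $\kappa$ is arbitrary. So this function vanishes on $\cC_1(F_S)$, in particular at $\xi$.
\end{proof}

For $\B_0$ we use a Hecke operator at an auxiliary place. This is analogous to the use of a central operator to remove unwanted terms in \cite{KR}.

\begin{prop}\label{prop:B0}
If $I(f)=0$, then $\B_0(f)=0$.
\end{prop}

\begin{proof}
Choose a place $v\notin S$, with uniformizer $\varpi$ and residue field of order $q$. Put $\tau:=\tau_{\varpi^{-1}}$. Let $\mathsf T$ be the Hecke operator $K_vm(\varpi)K_v$ of the first factor of $G(F_v)$, acting on the variable $x$ alone. It commutes with $\tau$ and $\F_X$. The double coset has upper triangular representatives, of which $q^2$ send $e_1'$ to $\varpi^{-1}e_1'$, $q-1$ fix $e_1'$, and one sends it to $\varpi e_1'$. So for any $\Sp_6(\OO_v)$-invariant function $\Phi_v$,
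$$
\mathsf T\Phi_v=\lambda(\tau)\Phi_v\quad\text{on }x_0G(F_v),\qquad\text{where }\lambda(\tau):=\tau+q-1+q^2\tau^{-1}.
$$
The functional $\B_0$ sees only this orbit. Hence, for every Laurent polynomial $p$,
\begin{equation}\label{Hecke}
\B_0\big((\mathsf T-\lambda(\tau))p(\tau)f\big)=\B_0\big((\mathsf T-\lambda(\tau))p(\tau)\F_Xf\big)=0 .
\end{equation}

Let $P_0$ be the polynomial \eqref{P} for $t=\varpi^{-2}$ and $z=0$. For $j\in\ZZ$ put
$$
f_j:=(\mathsf T-\lambda(\tau^{-1}))P_0(\tau^2)P_0(\tau^{-2})\tau^jf .
$$
This function has the same component at $S$ as $f$, so $f_j$ and $\F_Xf_j$ lie in $\ker I$. By Lemma \ref{lem:rec}, both have vertex term zero. Theorem \ref{thm:main}(2) and Proposition \ref{prop:Bi} therefore give $\B_0(f_j)=\B_0(\F_Xf_j)$. Since $\F_X$ inverts $\tau$, the right side is zero by \eqref{Hecke}. Applying \eqref{Hecke} to the left side, we find
$$
\B_0\big((\lambda(\tau)-\lambda(\tau^{-1}))P_0(\tau^2)P_0(\tau^{-2})\tau^jf\big)=0\qquad(j\in\ZZ).
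$$
Here $\lambda(\tau)-\lambda(\tau^{-1})=(1-q^2)(\tau-\tau^{-1})\neq0$. So the sequence $(\B_0(\tau^jf))_{j\in\ZZ}$ satisfies a nontrivial linear recurrence, and is an exponential polynomial in $j$. By Proposition \ref{prop:decay} it decays faster than any exponential as $j\to+\infty$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By Propositions \ref{prop:Bi} and \ref{prop:B0}, the functionals $\B_0,\dots,\B_3$ vanish on $\ker I$. By \eqref{Sigma0}, so does $\Sigma$. The kernel is stable under $\F_X$ and the $\tau_t$, so \eqref{solve} at $z=0$ shows that $\B_{\vx}$ vanishes on it as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
By Theorem \ref{thm:main} we may put $\B(I(f)):=\B(f)$, and the summation formula follows. Suppose that $\phi=\phi_v\phi^v$, where $\phi_v$ is the restriction of a function $\varphi\in\cS(V(F_v))$ vanishing on the singular locus. Choose $\epsilon\in C_c^\infty(G(F_v))$ of integral $1$, and set
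$$
f_v(x_bg,\cdot):=\int_{G_{x_b}(F_v)}\epsilon(ng)\rho(ng)^{-1}\varphi\,dn .
$$
This is a smooth, compactly supported function on the open orbit with values in $\cS(V(F_v))$. So it belongs to $\cS(X(F_v)\times V(F_v))$, and it is a limit of elements of $C_c^\infty(x_bG(F_v))\otimes\cS(V(F_v))$. For every $y\in Y(F_v)$,
\begin{equation}\label{lift}
(gf_v)(x_b,y)=\varphi(y)\int_{G_{x_b}(F_v)}\epsilon(ng)\,dn .
\end{equation}
In particular $I(f_v)=\phi_v$. Choose $f^v$ with $I(f^v)=\phi^v$, and let $f=f_vf^v$.

The last term of \eqref{Bvx} vanishes by Proposition \ref{prop:R}. All terms supported on the orbits of $x_0,\dots,x_3$ vanish too. These are $\B_0(f)$, the middle terms of \eqref{Bvx}, and the first integral in $\beta(\Xi_\xi(f),z)$. By \eqref{hXi}, the second integral in $\beta(\Xi_\xi(f),z)$ involves only the values $(gf)(x_b,y)$ at $y=(\xi,0,0)$. The first term of \eqref{Bvx} involves only those at $y=0$. Both vanish by \eqref{lift}. By analytic continuation and cyclic symmetry, $\B(\phi)=0$.
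\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Write $\phi=I(f)$. Dilates of $\phi$ are again interior. Theorems \ref{thm:PS} and \ref{thm:main}, applied to $\tau_T^{-1}f$, together with \eqref{Itau} give
$$
T^{2-D/2}\sum_{y\in Y^{\sm}(F)}\phi(T^{-1}y)=\Sigma(\tau_T\F_Xf)+\B_{\vx}(\tau_T\F_Xf).
$$
The first term on the right is $O_A(T^{-A})$ by Proposition \ref{prop:decay}. The second is a continuous function of $T$. By Lemma \ref{lem:rec} it is annihilated by $P_0(\tau_r)$ for every real $r>1$. Divide by $(\log r)^6$ and let $r\to1$. We find that, as a distribution, it is annihilated by $\prod_e(T\frac{d}{dT}-e)$, where $e$ runs over the six entries of the list in the statement. The solutions of this equation are the sums $\sum_eT^ep_e(\log T)$ with the stated degrees.
\end{proof}

\section*{List of symbols}

\begin{center}
\begin{tabular}{l l r}
$\B_0$, $\B_i$, $\B_{\vx}$ & boundary terms & \eqref{B0}, \eqref{B1}, \eqref{Bvx}\\
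$\beta$ & boundary term of the quadric & \eqref{beta}\\
$\cG$, $L(g)$ & parameters for the orbit of $x_1$, and a height on them & \S\ref{sec:orbits}\\
$H$, $\hgt$ & heights on $\SL_2(\A)$ & \S\ref{sec:Schwartz}\\
$I$, $I_{\cC}$ & integral operators for $Y$ and for the quadric & \S\ref{sec:local}\\
$O_\alpha$, $\Sigma$ & orbital terms & \S\ref{sec:sum}\\
$\theta_\Phi$, $R_\Phi$, $\tau_t$ & theta series, residual term and dilation on $X$ & \S\ref{sec:BK}\\
$\Theta_{i,z}$, $c_{i,z}$, $\Psi_{i,z}$ & damped theta function and its two parts & \S\ref{sec:Schwartz}\\
$x(u)$, $\Xi_\xi$ & the slice, and restriction to it & \eqref{slice}, \eqref{Xi}
\end{tabular}
\end{center}

\end{document}
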